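# Algebras of singular integrals with non-commuting homogeneities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the algebra generated, on a compact manifold, by the singular integrals of several Carnot–Carathéodory geometries. No group structure, equiregularity or commutation is assumed.

Each generator has $L^p$ norm $O(p)$ as $p\to\infty$, so a product of $m$ generators has norm $O(p^m)$. In a theory with a fixed number of parameters, the exponent should stop growing with $m$. We show that it does so exactly when the balls satisfy a volume inequality, and we then find the sharp exponent and the sharp estimate near $L^1$. When the inequality fails, the algebra contains an operator whose spectral radius on $L^p$ tends to infinity with $p$.

### 1.1. Background

Compositions of singular integrals with different homogeneities arise in the $\bar\partial$-Neumann problem. They were studied by Phong and Stein [PS], and later through flag kernels [MRS, NRS, NRSW1].

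Nagel, Ricci, Stein and Wainger [NRSW2] treated dilations compatible with the law of a homogeneous group. They showed that the corresponding Calderón–Zygmund kernels lie in an algebra of kernels controlled by multiple norms. The level sets of these kernels have measure $O(\lambda^{-1}\log^{s-1}\lambda)$, where the *reduced rank* $s$ does not depend on the number of factors. One of their motivating problems is the composition of pseudodifferential operators with operators arising from Hörmander sub-Laplacians.

On manifolds, multi-parameter calculi were constructed by Street [S1, S2, S3], Stein and Yung [SY], and Mohsen [M]. The general theories of Street and Mohsen require weak commutation: a bracket of fields from two geometries must be controlled by the fields themselves. Estimates of weak type $L\log L$ are known on product spaces [F, CLLP, X]. We know of no such estimate for these general calculi, and of no earlier result determining how much commutation it requires.

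### 1.2. Some motivating examples

The following models can be completed to Hörmander systems by adding fields of higher degree.

**a)** Take $\partial_x$ and $\partial_y$. Every product of convolution singular integrals along these fields has a product kernel, and norm $O(p^2)$.

**b)** Take $\partial_x$ and $x\partial_z$. On functions $e^{iz}f(x)$, singular integrals along the second field are multiplications, which can cut $f$ to lacunary shells. Alternating them with singular integrals in $x$ produces a version of Hardy's averaging operator. Its $m$-th power has norm of order $p^m$.

**c)** Take $\{\partial_x,y\partial_z\}$ and $\{\partial_y,x\partial_z\}$. The bracket $\partial_z$ is again uncontrolled at the origin. Nevertheless, moving in a ball of one system and then in a ball of the other fills a fixed fraction of the joint ball. This example turns out to behave like a).

### 1.3. The main results

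Let $M$ be a compact connected $n$-manifold with a smooth positive density. As in [NSW], a *homogeneity* is a finite list of smooth real vector fields $X_a$, with degrees $d_a\ge1$, which span every tangent space and satisfy
$$[X_a,X_b]=\sum_{d_c\le d_a+d_b}\gamma_{ab}^cX_c,\qquad \gamma_{ab}^c\in C^\infty(M).\tag{1.1}$$
The basic example consists of the commutators of a Hörmander system, with their lengths as degrees.

Fix $\nu$ homogeneities, called *types*, with disjoint index sets $I_1,\dots,I_\nu$. For $u\in\mathbb R^{I_i}$ put $t\cdot u=(t^{d_a}u_a)$ and $e^u=\exp\sum u_aX_a$. A *singular integral of type $i$* is an operator
$$Tf(x)=\int K(x,u)f(e^ux)\,du.\tag{1.2}$$
Here $K(x,\cdot)$ is a smooth Calderón–Zygmund kernel for the dilations $t\cdot u$, depends smoothly on $x$, and is supported near $0$.

The class (1.2) is closed under adjoints. Modulo smoothing operators, it contains the standard pseudodifferential operators of order zero when all degrees are $1$. For a Hörmander system with sub-Laplacian $\mathcal L$, it contains the second horizontal derivatives of a parametrix of $\mathcal L$; see [AMY]. Let $\mathfrak A$ be the algebra generated by the singular integrals of all $\nu$ types.

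A word $w$ in the indices has a degree $\deg w\in[0,\infty)^\nu$, whose $i$-th entry is the sum of the degrees of its letters from $I_i$. For $r\in(0,\infty)^\nu$ write $r^w=r^{\deg w}$. Let $X_w$ and $X_{[w]}$ be the product and the iterated commutator along $w$.

Fix an integer $N_0\ge\max d_a$. For a set $A$ of types, $B_A(x,r)$ is the unit Carnot–Carathéodory ball of the fields $r^wX_{[w]}$, where $w$ has length at most $N_0$ and letters in $I_A=\bigcup_{i\in A}I_i$. We omit $A$ when it contains all types. The volume condition is
$$\big|B_{i'}\big(B_i(x,r),r\big)\big|\ge c\,\big|B_{\{i,i'\}}(x,r)\big|\qquad(i\ne i',\ x\in M,\ r\in(0,1]^\nu).\tag{V}$$
The set on the left is the union of the balls $B_{i'}(y,r)$ over $y\in B_i(x,r)$.

The *rank* $\kappa$ is the least integer for which there is a constant $C$ such that, for all $x$ and $r$,
$$B(x,r)\subset B_A(x,Cr)\quad\text{for some }A=A(x,r)\text{ with }|A|=\kappa .$$
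It plays the role of the reduced rank. We shall see that $\kappa\le\min(n,\nu)$.

**Theorem A.** *Suppose that (V) holds. For each finite subset of $\mathfrak A$ there is a constant $C$ such that every product $T$ of $m$ of its elements satisfies*
$$|\{|Tf|>\lambda\}|\le C^m\int\frac{|f|}{\lambda}\Big(1+\log^+\frac{|f|}{\lambda}\Big)^{\kappa-1},\tag{1.3}$$
$$\|T\|_{L^p\to L^p}\le C^m\Big(\frac{p^2}{p-1}\Big)^{\kappa},\qquad1<p<\infty.\tag{1.4}$$
*Both exponents are sharp: some product of $\kappa$ singular integrals has norm at least $cp^\kappa$ for all $p\ge2$.*

**Theorem B.** *Suppose that (V) fails. Then there is a product $T$ of four singular integrals, with kernels independent of $x$, such that the essential norm of $T^m$ on $L^p$ is at least $(cp)^{2m}$ for all $m\ge1$ and $p\ge2$.*

Consequently, (V) holds if and only if a fixed power of the logarithm gives a weak type estimate for all of $\mathfrak A$. If (V) fails, then for every large $p$ some $T-\lambda$ is invertible on $L^2$ but is not Fredholm on $L^p$. In that case $\mathfrak A$ lies in no algebra which is closed under $L^2$ inversion and acts boundedly on every $L^p$.

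The examples in the Appendix give the following.

**Corollary.** *Condition (V) is strictly weaker than weak commutation. Moreover:*

1. *Products of any length of pseudodifferential operators of order zero and singular integrals of one arbitrary Hörmander system are of weak type $L\log L$.*
2. *For any finite family of Hörmander systems of step at most two, all products are of weak type $L(\log L)^{n-1}$.*
3. *Theorem B applies to some pairs of systems of step three, and to a pair of automorphic dilations on a compact Heisenberg manifold.*

### 1.4. Plan of the paper

1. Section 2 collects the geometry, using Street's scaling theorem.
2. Section 3 shows that every failure of (V) leads to a model like example b), and that (V) makes compositions of averages smoothing.
3. Sections 4–6 prove the upper bounds. They also produce Hardy spaces on which $\mathfrak A$ acts.
4. Section 7 proves sharpness and Theorem B.

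Several classical ideas enter the upper bounds. We use the transport lemma of [CNSW], Coifman's reproducing formula [DJS], the level set decomposition of [CF, CMS], and an absorption argument in the spirit of [ST]. The square function and the vector-valued interpolation follow [SS]. The dependence of the spectrum on $p$ has a one-dimensional prototype in [GK].

Throughout, $c$, $C$ and $\varepsilon$ are positive constants which may change from line to line.

## 2. Balls and tangent systems

Everything in this section also applies to each subfamily of types.

### 2.1. Scaling maps

Let $r\in(0,1]^\nu$ have largest entry $r_i$. If $w$ is longer than $N_0$, expansion in the fields of type $i$ gives
$$r^wX_{[w]}=\sum_{a\in I_i}\gamma_a\,r_i^{d_a}X_a,\qquad\gamma_a=O(r_i)\text{ in }C^\infty.\tag{2.1}$$
Hence the fields defining $B(x,r)$ are involutive with uniformly smooth coefficients. We may therefore use the following result of Street [S1, Sections 4 and 5].

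**Proposition 2.1.** *For $x\in M$ and $r\in(0,1]^\nu$ there is a chart $\Phi$, defined on the unit ball $\mathbb B\subset\mathbb R^n$, with $\Phi(0)=x$ and the following uniform properties.*

(a) *$B(x,cr)\subset\Phi(\frac12\mathbb B)$ and $\Phi(\mathbb B)\subset B(x,r)$.*

(b) *The Jacobian of $\Phi$, the volume $|B(x,r)|$, and the largest determinant of $n$ of the defining vectors $r^wX_{[w]}(x)$ are comparable.*

(c) *The pullbacks of the defining fields are bounded in $C^\infty(\mathbb B)$ and span uniformly.*

We call $\Phi$ the chart at scale $r$. It follows that the balls are doubling, and that $|B(y,r)|\approx|B(x,r)|$ for $y\in B(x,Cr)$. Also $B_A(x,r)=M$ once some $r_i$ with $i\in A$ is large.

For a tangent vector $v$, let $|v|_{A,r}$ be the least Euclidean norm of coefficients expressing $v$ through the fields defining $B_A$. By (c), $|v|_r$ is comparable to the length of $v$ in the chart.

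For a single type, (1.1) shows that the fields $t^{d_a}X_a$ already span uniformly in the chart. Fix $\eta<1$ so that $u\mapsto e^{t\cdot u}x$ is a uniform submersion there for $|u|\le\eta$. The kernels in (1.2) are taken to be supported in $|u|\le\eta/2$. For small $t$ we also have
$$B_i(x,t)\subset\{e^{t\cdot u}x:|u|\le C\}.\tag{2.2}$$

The systems $(\Phi^*(r^aX_a))_a$ form a precompact set in $C^\infty_{\rm loc}(\mathbb B)$, and all their limits satisfy Hörmander's condition. A limit $(Y_a)$ along a sequence with $r_k\to0$ is a *tangent system*.

In a tangent system, let $\mathfrak y_A$ be the Lie algebra generated by the $Y_a$, $a\in I_A$. By (2.1) it is nilpotent and finite dimensional. Its local orbits are therefore submanifolds with tangent spaces $\mathfrak y_A(y)$. By (1.1), $\mathfrak y_i$ is just the real span of the $Y_a$, $a\in I_i$. Finally, $\mathbb B$ is locally a homogeneous space, so it has a real analytic structure in which all the $Y_a$ are analytic.

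### 2.2. Strings and the rank

A *string* is a finite sequence $(i_1,\dots,i_m)$ of types. For $u=(u_1,\dots,u_m)$ with $u_l\in\mathbb R^{I_{i_l}}$, put
$$\Psi_{x,r}(u)=e^{r_{i_m}\cdot u_m}\cdots e^{r_{i_1}\cdot u_1}x.$$

**Lemma 2.2.** *Take the string $(1,\dots,\nu)$ repeated sufficiently often. Then $B(x,cr)\subset\Psi_{x,r}(\{|u_l|\le\eta\})$, and for $f\ge0$,*
$$\int_{B(x,cr)}f\lesssim|B(x,r)|\int_{|u_l|\le\eta}f(\Psi_{x,r}(u))\,du.$$

*Proof.* Consider a system satisfying Hörmander's condition at $0$. The usual proof of Chow's theorem gives a string of bounded length whose map is a submersion, with value $0$, at an arbitrarily small $u$. For nearby systems this map is a uniform submersion covering a fixed neighborhood of $0$. The same holds after inserting further variables at the value zero. Now use precompactness and Proposition 2.1. ∎

**Lemma 2.3.** *There is a tangent system in which $\mathfrak y_A(0)\ne\mathbb R^n$ whenever $|A|<\kappa$. Moreover $\kappa\le\min(n,\nu)$.*

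*Proof.* We may assume $\kappa\ge2$. There are $x_k,r_k'$ with $B(x_k,r_k')\not\subset B_A(x_k,k^2r_k')$ whenever $|A|=\kappa-1$. The sequence $k^2r_k'$ is bounded, so $r_k=kr_k'\to0$. Pass to a tangent system along $(x_k,r_k)$. If $\mathfrak y_A(0)=\mathbb R^n$, the preceding proof gives $B(x_k,cr_k)\subset B_A(x_k,r_k)$ for large $k$, a contradiction.

Next, if $\mathfrak y_A(0)\ne\mathbb R^n$, adding some type enlarges this space. Otherwise every $Y_a$ would be tangent to the local orbit of $\mathfrak y_A$, contrary to Hörmander's condition. Thus at most $n$ types generate $\mathbb R^n$, and $\kappa\le n$. ∎

## 3. Phases and the volume condition

### 3.1. Phases

Let $\omega$ be a finitely supported real function on words, extended linearly to formal series. Identify $u_l$ with $\sum_a u_{l,a}a$, and define the polynomial
$$\omega[u]=\omega(e^{u_1}\cdots e^{u_m}).$$
We call $\omega$ *homogeneous* if all words in its support have the same degree.

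**Definition 3.1.** The function $\omega$ is a *phase* if there are points $x_k$, scales $r_k\to0$ and real continuous functions $h_k$ on $M$ such that
$$h_k(\Psi_{x_k,r_k}(u))\longrightarrow\omega[u]$$
locally uniformly, for every string.

A *Grushin phase* for two distinct types $i,i'$ is a nonzero homogeneous phase of that pair, supported on words $wb$ with $w$ a nonempty word in $I_i$ and $b\in I_{i'}$.

Phases arise from jets. Choose $\theta\in(0,\infty)^\nu$ so that $\theta\cdot\deg w$ separates distinct degrees; such $\theta$ are dense. Let $h$ be smooth near a point $y$ of a tangent system, with nonzero jet $w\mapsto Y_wh(y)$. Its *leading part* is the nonzero homogeneous component of the jet with least $\theta\cdot\deg w$.

**Lemma 3.2.**

(a) *Leading parts are phases. For fixed $y$ and $\theta$, finitely many of them can be realized along the same $(x_k,r_k)$.*

(b) *If $\omega$ is a phase, so is each right derivative $\omega(\,\cdot\,w)$, along the same $(x_k,r_k)$.*

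(c) *If $\omega\ne0$ is a phase, $a$ is a letter, and $N$ is maximal with $\omega(a^N\,\cdot\,)\ne0$, then $\omega(a^N\,\cdot\,)$ is a phase.*

*Proof.* (a) Let $\omega$ be the leading part and $\mu=\theta\cdot\deg\omega$. Form the map $\Psi_{y,t^\theta}$ with the fields $Y_a$. Taylor's formula gives $t^{-\mu}h(\Psi_{y,t^\theta}(u))\to\omega[u]$ as $t\to0$. For fixed $t$, approximate the $Y_a$ by the pulled back fields, and transplant a cutoff of $h$ to $M$. A diagonal sequence gives the assertion.

(b) The functions $h_k\circ\exp(tr_k^aX_a)$ realize $\omega(\,\cdot\,e^{ta})$. This is a polynomial in $t$, so its derivative at $0$ is a linear combination of its values.

(c) Moving the base points realizes $\omega(e^{ta}\,\cdot\,)$. Multiply by $N!\,t^{-N}$, let $t\to\infty$, and take a diagonal sequence. ∎

**Lemma 3.3.** *Suppose that a nonzero homogeneous phase has positive degree in type $i$, and that none of its words ends in $I_i$. Then there is a Grushin phase.*

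*Proof.* If some word begins with a letter $a\notin I_i$, apply Lemma 3.2(c). This preserves the hypotheses and lowers the degree. After finitely many steps, every word begins in $I_i$ and ends outside $I_i$.

Among the nonzero right derivatives having positive degree outside type $i$, choose one, $\omega$, of least total degree. Its words still begin in $I_i$. By minimality, $\omega(\,\cdot\,a)=0$ for $a\in I_i$, while for $b\notin I_i$ the words of $\omega(\,\cdot\,b)$ contain only letters of $I_i$.

So the words of $\omega$ have the required form. By homogeneity their last letters have one type $i'$ and one degree. Restrict to strings in $i,i'$. ∎

### 3.2. Three equivalent conditions

**Proposition 3.4.** *The following are equivalent.*

(i) *Condition (V) holds.*

(ii) *There is no Grushin phase.*

(iii) *In every tangent system of every subfamily, and for every ordering of its types, the map*
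$$(u_1,\dots,u_s)\mapsto e^{u_s}\cdots e^{u_1}0,$$
*with one variable of each type, has rank $n$ at points arbitrarily near $0$.*

*Proof that (i) implies (ii).* Let $\omega$ be a Grushin phase for types $1,2$, and work with this pair. For the string $(2,1)$ we have $\omega[u]=0$. By (2.2), $h_k\to0$ uniformly on $B_1(B_2(x_k,r_k),r_k)$, a subset of $B(x_k,2r_k)$.

For the string in Lemma 2.2, $\omega[u]$ is a nonzero polynomial, so its zero set has measure zero. That lemma, at scale $2r_k/c$, shows that the subset has measure $o(|B(x_k,r_k)|)$. Thus (V) fails.

*Proof that (ii) implies (iii).* Number the types in the given order. Let $O_l$ be the local orbit of $0$ under $\mathfrak y_{\{1,\dots,l\}}$. We show by induction that the map in the first $l$ variables has rank $\dim O_l$ at points arbitrarily near $0$.

Near a point supplied by the previous step, the first $l-1$ variables map submersively onto an open piece $S$ of $O_{l-1}$. Choose $y\in S$ where $\dim(T_yS+\mathfrak y_l(y))$ is maximal. Since the fields of type $l$ span a Lie algebra, the map $(y',u_l)\mapsto e^{u_l}y'$ has constant rank near $(y,0)$. Its image is a submanifold $S'$ which contains $S$ near $y$ and to which $\mathfrak y_l$ is tangent.

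Suppose that $\dim S'<\dim O_l$. Choose $h$ vanishing on $S'$, with $dh(y)$ nonzero on $T_yO_l$. Then
$$Y_wY_{w'}h(y)=0$$
whenever $w$ has types less than $l$ and $w'$ has type $l$. On the other hand, the jet of $h$ is nonzero on some word of types at most $l$. Take the entries $\theta_i$, $i>l$, so large that the leading part $\omega$ involves only those types.

Let $w'$ be a longest word of type $l$ with $\omega(\,\cdot\,w')\ne0$. No word of this phase ends in $I_l$, and by the displayed identity its degree in type $l$ is positive. Lemma 3.3 now contradicts (ii). Hence $\dim S'=\dim O_l$, which completes the induction. ∎

The remaining implication will follow from the next lemma.

### 3.3. Regularity of transported measures

Fix a string containing every type. Give its variables scales $t_l\le r_{i_l}\le1$, with equality for at least one variable of each type. Let $\varphi$ range over a bounded set of smooth functions supported in $\{|u_l|\le\eta\}$, and transport $\varphi(u)\,du$ by
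$$u\longmapsto e^{t_m\cdot u_m}\cdots e^{t_1\cdot u_1}x.\tag{3.1}$$
All paths stay in $B(x,Cr)$, hence in a chart at scale $C'r$. If an entry of $C'r$ exceeds $1$, we use a fixed finite atlas instead, here and in Lemma 4.2.

**Lemma 3.5.** *Assume (iii). In the chart, the transported measure has a density $k$ with*
$$\|k(\cdot+z)-k\|_1\lesssim|z|^\varepsilon,\qquad\|k\|_{q_0}\lesssim1$$
*for some $q_0>1$, uniformly in $x$, $r$ and the $t_l$.*

*Proof.* The maps (3.1) are uniformly smooth in the chart. By [CNSW, Proposition 7.2] and a partition of unity, the first estimate holds provided that, at each $u$, some derivative of bounded order of some $n\times n$ Jacobian minor is bounded below.

If this fails, there is a limit map all of whose minors vanish to infinite order at some point. If $r_k\not\to0$, then along a subsequence one variable has scale bounded below. The map is a submersion in that variable, a contradiction.

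If $r_k\to0$, the limit map is analytic, so its rank is everywhere less than $n$. Retain one variable of each type with $t_l=r_{i_l}$, and set the others equal to zero. This contradicts (iii).

Finally, let $\chi_s$ be a mollifier of width $s$. Then $\|k-k*\chi_s\|_1\lesssim s^\varepsilon$ and $\|k*\chi_s\|_\infty\lesssim s^{-n}$. Summing dyadic differences gives the $L^{q_0}$ bound. ∎

Apply the lemma to the pair $\{i,i'\}$, the string $(i,i')$ and a probability density $\varphi$. The transported measure lives on $B_{i'}(B_i(x,r),r)$, so Hölder's inequality gives (V). This completes the proof of Proposition 3.4.

## 4. Dyadic sums of averages

We assume (V) throughout Sections 4–6.

### 4.1. Dyadic families

An *average* is an operator
$$Wf(x)=\int\varphi(x,u)f(e^{t_m\cdot u_m}\cdots e^{t_1\cdot u_1}x)\,du,$$
with $\varphi$ in a bounded subset of $C^\infty$ and supported in $\{|u_l|\le\eta\}$. It has *cancellation* in $u_l$ if $|\int\varphi\,du_l|\lesssim t_l$. Products and adjoints of averages are averages. They retain each cancellation, because the $l$-th flow differs from the identity by $O(t_l)$ in $C^\infty$.

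**Definition 4.1.** A *dyadic family* $E=(E_j)_{j\in\mathbb N^\nu}$ consists of sums of boundedly many averages with strings of bounded length. In each summand of $E_j$, all variables of type $i$ have scale $2^{-j_i}$, and for every $i$ there is one with cancellation. We put $E_j=0$ for $j\notin\mathbb N^\nu$.

Let $P^i_s$ be the average with one variable, of type $i$ and scale $2^{-s}$, given by a fixed probability density with small support. Put $P^i_{-1}=0$ and
$$D^i_s=P^i_s-P^i_{s-1},\qquad D_j=D^1_{j_1}\cdots D^\nu_{j_\nu}.$$
Then $D$ is a dyadic family with sum $I$. We write $D^A$ for the corresponding family of a set $A$ of types.

The usual dyadic decomposition of Calderón–Zygmund kernels [NRS] writes a singular integral of type $i$ as a sum of averages $T_s$ with one variable and cancellation. It is therefore the sum of the dyadic family $T_{j_i}\prod_{i'\ne i}D^{i'}_{j_{i'}}$.

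We shall use the following one-parameter facts; see [SS, S2]. An average with one variable is dominated by the Hardy–Littlewood operator $M_i$ of its type. The map $f\mapsto(D^i_sf)_s$ is a Calderón–Zygmund operator, also on Hilbert-valued functions. Writing $gF=(\sum_j|F_j|^2)^{1/2}$, iteration of the Littlewood–Paley inequality gives
$$\|f\|_p\approx\|g(Df)\|_p,\qquad1<p<\infty.\tag{4.1}$$

Put $\mathcal M=M_1\cdots M_\nu$. This operator satisfies the Fefferman–Stein vector-valued inequalities. Its powers dominate all averages and, by Lemma 2.2, the means over the balls $B(x,r)$.

### 4.2. Almost orthogonality

**Lemma 4.2.** *Let $W$ have scales as in Section 3.3, with cancellation in a variable $u_l$ of type $i$. Suppose that $t_l\le\delta\le1$, and that $|t_l^{d_a}X_a|_r\lesssim\delta$ for $a\in I_i$ along all paths (3.1). Then*
$$\int|W(x,y)|\,dy\lesssim\delta^\varepsilon.$$

*Proof.* Let $k$ be the density in the chart. Test it against $F$ with $|F|\le1$ and $|\nabla F|\le1/s$, where $s\le1$.

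Deleting the $l$-th flow moves the endpoint by $O(\delta)$, so it changes the integral by $O(\delta/s)$. After this deletion, integration in $u_l$ gives $O(\delta)$. Hence $\|k*\chi_s\|_1\lesssim\delta/s$. Lemma 3.5 then gives $\|k\|_1\lesssim\delta/s+s^\varepsilon$. Take $s=\delta^{1/2}$. ∎

**Corollary 4.3.** *For dyadic families $E,E'$ and $1\le p\le\infty$,*
$$\|E_jE'_k\|_{L^p\to L^p}\lesssim2^{-\varepsilon|j-k|}.$$

*Proof.* Take $r_i=2^{-\min(j_i,k_i)}$, and choose $i$ with $|j_i-k_i|$ largest. Use the cancellation of type $i$ in the factor with the smaller scale, with $\delta=2^{-|j_i-k_i|}$. This proves the case $p=\infty$. Take adjoints and interpolate. ∎

By the Cotlar–Stein lemma, the sum of a dyadic family converges strongly and unconditionally on $L^2$.

The kernels of the $D_j$ need not be bounded, so we need a second decomposition of the identity.

**Lemma 4.4.** *There is a dyadic family $Q$ with $\sum Q_j=I$ and $|Q_j(x,y)|\lesssim|B(x,2^{-j})|^{-1}$.*

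*Proof.* Let $Q_j$ be the mixed backward difference, in all $\nu$ indices, of $(P^1_{j_1}\cdots P^\nu_{j_\nu})^N$. The sum telescopes to $I$. Leibniz's rule shows that $Q$ is a dyadic family, whose summands are products of $N$ averages with string $(1,\dots,\nu)$.

Work on $B(x,C2^{-j})$ with normalized measure. By Lemma 3.5, applied also to the adjoint, each factor maps $L^{q_0'}$ to $L^\infty$ and $L^1$ to $L^{q_0}$. By interpolation each factor lowers $1/p$ by $1/q_0'$. For $N\ge q_0'$ the product maps $L^1$ to $L^\infty$. ∎

## 5. Square function estimates

### 5.1. Road map

For $F=(F_j)$ and a fixed aperture $\lambda\ge1$, put
$$S_qF(x)=\Big(\sum_j\Big(\frac1{|B(x,\lambda2^{-j})|}\int_{B(x,\lambda2^{-j})}|F_j|^q\Big)^{2/q}\Big)^{1/2}.$$
For $S_2$ we take $\lambda=1$. We shall choose exponents $\frac12<p_0<1<p_1<2$ close to $1$, and set
$$\rho(v)=\int\min(|v|^{p_0},|v|^2),\qquad\mathcal N(f)=\rho(S_2(Qf)).$$
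Note that $\rho(v+v')\le4\rho(v)+4\rho(v')$, and that $\mathcal N(f)\lesssim\|f\|_2^2$. All functions $f$ below belong to $L^2$.

The proof has three steps.

1. Every generator $T$ satisfies $\mathcal N(Tf)\lesssim\mathcal N(f)$. This estimate can be iterated without losing logarithms.
2. The quantity $\mathcal N(f)$ is controlled by $\rho(g(Df))$.
3. Only $\kappa$ types are needed at each point and scale, so $D$ can be replaced by the families $D^A$ with $|A|=\kappa$.

### 5.2. Decomposition along level sets

Say that $F$ is *carried by* an open set $\Omega$ if $F_j(y)\ne0$ implies $B(y,2^{-j})\subset\Omega$. A sublinear operator $\Gamma$ has *size* $\alpha$ if $\|\Gamma F\|_2\le\alpha\|gF\|_2$ for all $F$, and
$$\|\Gamma F\|_{p_0}\le\alpha|\Omega|^{1/p_0-1/2}\|gF\|_2$$
whenever $F$ is carried by $\Omega$. The quantity $\alpha^{p_0}$ is countably subadditive.

**Lemma 5.1.** *If $\Gamma$ has size $\alpha$, then $\rho(\Gamma F)\lesssim(\alpha^{p_0}+\alpha^2)\rho(S_2F)$ for $F\in L^2(\ell^2)$.*

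*Proof.* Let $\Omega_l=\{S_2F>2^l\}$. Assign to $(y,j)$ the largest $l$ for which $\Omega_l$ occupies more than half of $B(y,2^{-j})$, and let $F^l$ be the corresponding part of $F$. It is carried by the union $\Omega_l^*$ of these balls. The maximal theorem gives $|\Omega_l^*|\lesssim|\Omega_l|$.

At least half of each ball avoids $\Omega_{l+1}$. By Fubini's theorem,
$$\|gF^l\|_2^2\lesssim\int_{\Omega_l^*\setminus\Omega_{l+1}}(S_2F)^2\lesssim4^l|\Omega_l|.$$
The same argument on $\{S_2F=0\}$ shows that $F$ vanishes where no $l$ is assigned. Therefore
$$\rho(\Gamma F)\lesssim\sum_{l\ge0}\|\Gamma F^l\|_{p_0}^{p_0}+\Big\|\Gamma\sum_{l<0}F^l\Big\|_2^2\lesssim\alpha^{p_0}\sum_{l\ge0}2^{lp_0}|\Omega_l|+\alpha^2\sum_{l<0}4^l|\Omega_l|.$$
Both sums on the right are $O(\rho(S_2F))$. ∎

### 5.3. The main estimate

**Proposition 5.2.** *Let $T$ be the sum of a dyadic family, and let $E$ be $D$ or $Q$. If $p_0,p_1$ are close enough to $1$ and $1\le q<p_1$, then*
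$$\rho(f)+\mathcal N(Tf)+\rho(g(Ef))+\rho(S_q(Ef))\lesssim\mathcal N(f).\tag{5.1}$$
*If $J\subset\{t\in\mathbb Z^\nu:|t|>N\}$ and $G_j=\sum_{t\in J}Q_jE_{j+t}f$, then*
$$\rho(gG)+\rho(S_2G)\lesssim2^{-\varepsilon N}\mathcal N(f).\tag{5.2}$$
*The choice of $p_0,p_1$ depends on $T$ only through the lengths of its strings.*

*Proof.* **Step 1: chains in $L^p$.** Take families $E^0,\dots,E^m$ among $D$, $Q$ and the family of $T$. For offsets $t_l\in\mathbb Z^\nu$, put
$$V_k=E^0_{k+t_0}\cdots E^m_{k+t_m},\qquad\tau=\sum_{l<m}|t_l-t_{l+1}|.$$
Let $VF$ be the sequence $V_kF_k$, indexed by $k+t_0$.

Pair consecutive factors in both possible ways and use Corollary 4.3. This bounds $V$ on $L^p(\ell^p)$ by $C^{m+1}2^{-\varepsilon\tau}$. Domination by powers of $\mathcal M$ bounds it on $L^p(\ell^\infty)$ by $C_p^{m+1}$. For $1<p\le2$, interpolation to $\ell^2$ gives the first bound the weight $p/2\ge1/2$. Hence
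$$\|\Gamma F\|_p\le C_p^{m+1}2^{-\varepsilon\tau}\|gF\|_p,\qquad p\in\{p_1,2\},\tag{5.3}$$
for $\Gamma F=g(VF)$, with $\varepsilon$ *independent of $p_1$*.

Estimate (5.3) also holds for three other choices of $\Gamma F$.

- For $S_q(VF)$, use the vector-valued maximal theorem, since $q<p_1$.
- For $S_2(VF)$ with $E^0=Q$, use $S_2\le(S_1S_\infty)^{1/2}$. Lemma 4.4 gives $S_\infty(VF)\le C^{m+1}g(\mathcal M^{C(m+1)}F)$.
- For $|\sum_kV_kF_k|$, use (4.1) and sum the estimates for the chains $D_{k+t_0+t}V_k$ over $t$.

**Step 2: the size of a chain.** Suppose that $|t_m|\le N_1$ and that $F$ is carried by $\Omega$. If $\Gamma F(x)\ne0$, there is a ball $B(y,2^{-k})\subset\Omega$ with $x\in B(y,R2^{-k})$, where $R=C_{N_1}(m+1)2^\tau$. By doubling and the maximal theorem, such $x$ form a set of measure $O(R^C|\Omega|)$.

Hölder's inequality and (5.3) give
$$\|\Gamma F\|_{p_0}\le(CR^C)^{1/p_0-1/p_1}\,C^{m+1}2^{-\varepsilon\tau}|\Omega|^{1/p_0-1/2}\|gF\|_2.$$
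Fix $p_0,p_1$ with $1/p_0-1/p_1$ small enough. Then $\Gamma$ has size
$$C_{N_1}C^m2^{-\varepsilon\tau/2},\tag{5.4}$$
where $C$ does not depend on $N_1$.

**Step 3: a reproducing formula.** Put
$$\mathcal R=\sum_{|t|>N_1}\sum_kQ_{k+t}Q_k.$$
The Cotlar–Stein lemma gives $\|\mathcal R\|_{L^2\to L^2}\lesssim2^{-\varepsilon N_1}$. For large $N_1$ and $F=Qf$, we thus have
$$f=\sum_{l\ge0}\mathcal R^l\sum_{|t|\le N_1}\sum_kQ_{k+t}F_k.$$

Insert this in each expression in (5.1) and (5.2), and expand $T$ and $\mathcal R^l$. For each fixed output index the expansion converges absolutely in $L^2$, by Corollary 4.3. The expansion of $f$ itself converges by (5.3). Each expression is therefore bounded by a sum of terms $\Gamma F$ from Step 1.

Sum the $p_0$-th powers of (5.4) over the differences of consecutive offsets. Each factor $\mathcal R$ forces one difference to exceed $N_1$, so the total is at most
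$$C_{N_1}\sum_{l\ge0}(C2^{-\varepsilon N_1})^l.$$
This is finite for large $N_1$. In (5.2) the first difference also exceeds $N$, which supplies a factor $2^{-\varepsilon N}$. Apply Lemma 5.1. ∎

**Proposition 5.3.** *For $E=D$ or $E=Q$, we have $\mathcal N(f)\lesssim\rho(g(Ef))$.*

*Proof.* Write $Q_jf=\sum_tQ_jE_{j+t}f$. For large $N$, the terms with $|t|>N$ can be absorbed by (5.2), since $\mathcal N(f)<\infty$. Lemma 4.4, applied to the other terms, gives
$$\mathcal N(f)\lesssim\rho(S_1(Ef))$$
for some fixed aperture.

Fix $1<q<p_1$. By the inequalities of Hölder and Young, $S_1\le\delta S_q+C_\delta S_{1/2}$. For small $\delta$ the first term is absorbed by (5.1).

For the second, $S_{1/2}F$ is bounded by a constant times $\|\mathcal M^C(|F_j|^{1/2})\|_{\ell^4}^2$. The operator $\mathcal M$ is bounded on $L^p(\ell^4)$ for $1<p<\infty$. Since $2p_0>1$, Marcinkiewicz interpolation applies to the function $\min(t^{2p_0},t^4)$. It gives $\rho(S_{1/2}F)\lesssim\rho(gF)$. ∎

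Replace $f$ by $f/\lambda$ in these estimates and integrate against $\lambda^{p-1}d\lambda$. For $T\in\mathfrak A$ and $p_0<p\le1$, we obtain
$$\|f\|_p+\|g(DTf)\|_p\lesssim\|g(Df)\|_p.$$
Thus $\mathfrak A$ acts boundedly on the Hardy spaces defined by $g(Df)$.

## 6. The rank and weak type estimates

### 6.1. Reduction to $\kappa$ parameters

Choose $p_0,p_1$ so that Section 5 applies to every subfamily of types, and fix $1<q<p_1$.

**Proposition 6.1.** *We have $\mathcal N(f)\lesssim\sum_{|A|=\kappa}\rho(g(D^Af))$.*

*Proof.* Choose $C_1$ so that the paths defining $Q_j$ at $x$ stay in $B(x,C_12^{-j})$. Call $j$ *$A$-admissible at $x$* if
$$B(x,C_12^{-j})\subset B^*:=B_A(x,C_22^{-j}).$$
For large $C_2$, every $j$ is admissible for some $A$ with $|A|=\kappa$.

Fix $x$, $A$ and $j_A=(j_i)_{i\in A}$. For $i\notin A$, let $\sigma_i$ be the least $i$-th entry of an admissible index with this $j_A$. Let $j'$ be an index attaining it. For $y\in B^*$,
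$$|B(y,2^{-j'})|\approx|B(x,2^{-j'})|\lesssim|B_A(x,2^{-j})|\approx|B_A(y,2^{-j})|.$$
Proposition 2.1(b) and Cramer's rule give $|2^{-\sigma_id_a}X_a(y)|_{A,2^{-j}}\lesssim1$ for $a\in I_i$.

For every admissible $j$, Lemma 4.2 therefore applies with $\delta=2^{\sigma_i-j_i}$. Combining it with Lemma 4.4 and Hölder's inequality, we get
$$|Q_jv(x)|\lesssim\prod_{i\notin A}2^{-\varepsilon(j_i-\sigma_i)}\Big(\frac1{|B^*|}\int_{B^*}|v|^q\Big)^{1/q}.\tag{6.1}$$
The coefficients are summable over the entries outside $A$, uniformly in $x$ and $j_A$.

Now write
$$Q_jf=\sum_{|k_A-j_A|\le N}Q_jD^A_{k_A}f+G^A_j,\qquad G^A_j=\sum_{|t_A|>N}Q_jD_{j+t}f.$$
At each $(x,j)$, use this identity with an admissible $A$. By (6.1),
$$g(Qf)\le\sum_{|A|=\kappa}\big(C_NS^A_q(D^Af)+gG^A\big),$$
where $S_q^A$ is formed with the balls $B_A$.

Proposition 5.3 bounds $\mathcal N(f)$ by $C\rho(g(Qf))$. For large $N$, (5.2) lets us absorb the terms $gG^A$. Finally, Propositions 5.2 and 5.3 for the subfamily $A$ give $\rho(S_q^A(D^Af))\lesssim\rho(g(D^Af))$. ∎

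### 6.2. Proof of the upper bounds in Theorem A

Let $\phi_l(t)=t^2$ for $t\le1$, and $\phi_l(t)=t(1+\log t)^{l-1}$ for $t>1$. A Hilbert-valued operator $U$ which is of weak type $(1,1)$ and bounded on $L^3$ satisfies
$$|\{|Uf|>\lambda\}|\lesssim\lambda^{-1}\int_{|f|>\lambda}|f|+\lambda^{-3}\int_{|f|\le\lambda}|f|^3.$$
Integration in $\lambda$ gives
$$\rho(Uf)\lesssim\int\phi_1(|f|),\qquad\int\phi_l(|Uf|)\lesssim\int\phi_{l+1}(|f|).$$
The map $f\mapsto D^Af$ is a composition of $\kappa$ such operators. Proposition 6.1 thus yields $\mathcal N(f)\lesssim\int\phi_\kappa(|f|)$.

For a product $T$ of $m$ operators from the given finite set, iteration of (5.1) gives
$$|\{|Tf|>1\}|\le\rho(Tf)\le C^m\mathcal N(f)\le C^m\int\phi_\kappa(|f|).$$
Scaling and density prove (1.3). For $1<p\le3/2$,
$$\int_0^\infty\phi_\kappa(t)t^{-p-1}\,dt\lesssim(p-1)^{-\kappa},$$
which proves (1.4) in that range. Adjoints and interpolation give the other exponents. ∎

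**Remark.** The proof applies to sums of arbitrary dyadic families. In particular it covers operators whose kernel in $(u_1,\dots,u_\nu)$ is a general product kernel with small support.

## 7. Lower bounds

### 7.1. Assembling kernels from finitely many scales

Fix a sequence $r_k\to0$. By the *dilate at scale $s$* of a function on $\mathbb R^{I_i}$ we mean its transport, as a density, under $u\mapsto s\cdot u$.

A *window* of length $L$ is a singular integral of type $i$ constructed as follows. Take a fixed Schwartz function of integral zero and a fixed ratio $\lambda\ne1$. Add its dilates at the scales $r_{k,i}\lambda^l$, $1\le l\le L$, and multiply by a fixed cutoff equal to $1$ near $0$. Let $T_{L,k}$ be a product of $s$ windows.

**Lemma 7.1.** *Let $m$ range over a set of positive integers. Suppose that for each $m$ and each integer $N\ge N_2$ there is an $L$ with the following property. For all large $k$ there is a function $f_k$, with $|f_k|\le1$, supported in a set $Z_k$ with $0<|Z_k|\to0$, such that*
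$$|T_{L,k}^mf_k|\ge\tfrac12N^{\mu m}\quad\text{on a set of measure at least }C^{-mN}|Z_k|.$$
*Then there is a product $T$ of $s$ singular integrals, with kernels independent of $x$, for which $T^m$ has essential norm at least $(cp)^{\mu m}$ on $L^p$, for these $m$ and all $p\ge2$.*

*Proof.* List the pairs $(m_l,N_l)$ so that each occurs infinitely often. We choose $k_l$ inductively, and define each factor of $T$ as the sum over $l$ of its windows at stage $l$. If $k_l$ grows rapidly, the scales are lacunary, so these sums have Calderón–Zygmund kernels.

Let $\mathcal G_l$ be the finite set obtained by applying at most $sm_l$ windows of stage $l$ to $f_{k_l}$. Its elements have $L^1$ norm at most $C_l|Z_{k_l}|$, with $C_l$ independent of $k_l$. The earlier windows have bounded kernels. We can therefore choose $k_l$ so that their sums map $\mathcal G_l$ to functions bounded by $2^{-l}|Z_{k_l}|^{1/2}$.

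Windows of fixed length tend strongly to zero on each $L^p$, $p<\infty$, as $k\to\infty$. So we can also require that, for $l'<l$, the windows of stage $l$ map $\mathcal G_{l'}$ to functions of $L^{N_{l'}}$ norm at most $2^{-l}|Z_{k_{l'}}|$.

Fix $m$ and $p$, and put $N=N_2+\lceil p\rceil$. Along the stages assigned to $(m,N)$, replacing one factor at a time gives
$$\|T^mf_k-T_{L,k}^mf_k\|_p=o(|Z_k|^{1/p}).$$
The functions $|Z_k|^{-1/p}f_k$ have norm at most $1$ and tend weakly to zero. Hence the essential norm is at least $\frac12N^{\mu m}C^{-mN/p}\ge(cp)^{\mu m}$. ∎

### 7.2. Sharpness in Theorem A

Take the tangent system of Lemma 2.3 and fix $\theta$. Let $A$ be the set of types in which some leading part at $0$ has positive degree.

We claim that $\mathfrak y_A(0)=\mathbb R^n$. Otherwise choose $h$ vanishing on the orbit of $\mathfrak y_A$, with $dh(0)\ne0$. Its jet is nonzero but vanishes on all words in $I_A$. Its leading part then involves a type outside $A$, which is impossible. Hence $|A|\ge\kappa$. Select $\kappa$ types from $A$.

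For each selected $i$, take a leading part of positive degree in $i$. Among its nonzero right derivatives of positive degree in $i$, choose one, $\omega_i$, of least total degree. No word of $\omega_i$ ends outside $I_i$. By Lemma 3.3 and (V), it has degree zero in every other type. Minimality then shows that its words are single letters. Thus
$$\omega_i[u]=\sum_{l:\,i_l=i}\ell_i(u_l)$$
for a nonzero homogeneous linear form $\ell_i$. By Lemma 3.2, these phases are realized by functions $h_{i,k}$ along a common sequence $(x_k,r_k)$.

Lemma 2.2 gives $|h_{i,k}|\le C_0$ on $B(x_k,r_k)$ for large $k$. Choose smooth probability densities $\varphi_i$ with compact support in $\{\ell_i>2C_0\}$. Use the windows generated by $\varphi_i(u)-\varphi_i(-u)$, with $\lambda=2$.

Let $f_k=\prod_i\operatorname{sgn}h_{i,k}$ on $Z_k=B(x_k,C^Lr_k)$, and $f_k=0$ elsewhere. Here $C$ is so large that all paths starting in $B(x_k,r_k)$ stay in $Z_k$. For large $k$, the sign of $h_{i,k}$ at the endpoint is that of $\ell_i(u_i)$. Hence
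$$T_{L,k}f_k=(2L)^\kappa\quad\text{on }B(x_k,r_k).$$

By doubling, Lemma 7.1 applies with $m=1$, $L=N$ and $\mu=\kappa$. This gives the lower bound $cp^\kappa$. If (1.3) held for the adjoint with a smaller power of the logarithm, interpolation would contradict that bound. ∎

### 7.3. Proof of Theorem B

By Proposition 3.4 there is a Grushin phase $\omega$, say for types $1,2$. We work with this pair only.

Let $\beta=(\omega(\,\cdot\,b))_{b\in I_2}$. Its nonzero components correspond to letters $b$ of a single degree $d$. They involve only type $1$, and have a common degree $\alpha>0$.

By Lemma 2.2, every point of $B(x_k,r_k)$ is $\Psi_{x_k,r_k}(u')$ for a fixed string and bounded $u'$. Append variables $u_l$ of type $1$ and $v_l$ of type $2$ alternately. The form of $\omega$ gives
$$\omega[u',u_1,v_1,\dots,u_{2m},v_{2m}]=\omega[u']+\sum_{l=1}^{2m}\langle v_l,\beta_l\rangle,\qquad\beta_l=\beta[u',u_1,\dots,u_l].\tag{7.1}$$

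**Step 1: the kernels.** There is a single variable $u^0$ of type $1$ with $\beta[u^0]\ne0$. Indeed, $\beta[u]\ne0$ for some string of type $1$. By (2.2), $\Psi_{x_k,r_k}(u)=e^{r_{k,1}\cdot u^k}x_k$ with $u^k$ bounded. Let $u^0$ be a limit point. Appending a variable of type $2$ and passing to the limit gives $\beta[u^0]=\beta[u]$.

Normalize $\omega$ so that $|\beta[u^0]|=3/2$. Let $\varphi$ be a smooth probability density supported very near $u^0$. Let $\varphi_t$ be its dilate at scale $\Lambda^t$, where $\Lambda$ is large. A variable in the support of $\varphi_t$ is said to have *level* $t$.

Suppose that $u_1,\dots,u_l$ have positive integer levels, each level occurs at most twice, and the highest level $t$ occurs once. After dilation by $\Lambda^{-t}$, the other variables of type $1$, including those in $u'$, have total size $O(\Lambda^{-1})$. Computing in the truncated tensor algebra, we obtain, uniformly in $l$,
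$$1\le\Lambda^{-\alpha t}|\beta_l|\le2.\tag{7.2}$$
We also require $\Lambda^\alpha>4$.

Choose a Gevrey function $\psi$ on $\mathbb R^{I_2}$, equal to $1$ for $1\le|\xi|\le2$ and supported in $\frac12\le|\xi|\le4$, such that
$$\psi(\xi)=\int\zeta(v)e^{i\langle v,\xi\rangle}dv,\qquad|\zeta(v)|\lesssim e^{-|v|^{1/2}}.$$
Let $\zeta_t$ be the dilate of $\zeta$ at scale $\Lambda^{-\alpha t/d}$. Then
$$\int\zeta_t(v)e^{i\langle v,\beta_l\rangle}dv=\psi(\Lambda^{-\alpha t}\beta_l).\tag{7.3}$$

For $\sigma=0,2$, let $H^\sigma$ and $G^\sigma$ be the windows, of types $1$ and $2$, obtained by scaling
$$\sum_{t\equiv\sigma}(\varphi_t-\varphi_{t-1})\qquad\text{and}\qquad\sum_{t\equiv\sigma}\zeta_t$$
by $r_{k,1}$ and $r_{k,2}$. Here $1\le t\le4L$, and congruences are modulo $4$. Put
$$T_{L,k}=H^2G^2H^0G^0.$$

**Step 2: the limit integral.** Integrate $e^{i\omega}$, with $\omega$ as in (7.1), against the $4m$ unscaled kernels of $T_{L,k}^m$. Carry out the integrations in the $v_l$ first, using (7.3).

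The variable $u_1$ has level congruent to $1$ or $2$. By (7.2), the multiplier from $v_1$ is $0$ in the first case and $1$ in the second.

The variable $u_2$ has level congruent to $3$ or $0$, hence different from that of $u_1$. If its level is lower, the highest level is still congruent to $2$, so the multiplier from $v_2$ vanishes. If its level is higher, that multiplier is $1$ for levels congruent to $0$, and $0$ otherwise.

The same reasoning applies at every later step. Thus all negative terms disappear. The integral is $e^{i\omega[u']}$ times the number of sequences $t_1<\dots<t_{2m}$ in $[1,4L]$ alternately congruent to $2$ and $0$. For $L=2mN$, this number is at least
$$\binom L{2m}\ge N^{2m}.$$

**Step 3: return to $M$.** The product of the kernels has mass at most $(CL)^{2L}e^{-L^2/2}$ on the region where some $|v_l|>L^4$. This is less than $1/8$ once $N\ge N_2$, with $N_2$ independent of $m$.

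On the complementary region, all paths starting in $B(x_k,r_k)$ stay in $Z_k=B(x_k,C^Lr_k)$. There the convergence in Definition 3.1 is uniform, and the cutoffs equal $1$ for large $k$. With $f_k=e^{ih_k}1_{Z_k}$, it follows that for large $k$,
$$|T_{L,k}^mf_k|\ge\tfrac12N^{2m}\quad\text{on }B(x_k,r_k).$$
By doubling, this ball has measure at least $C^{-mN}|Z_k|$. Apply Lemma 7.1 with $\mu=2$. ∎

## Appendix: Verification of the volume condition

**Proposition A.1.** *Consider two types. Suppose that for $a\in I_1$, $b\in I_2$ and $r\in(0,1]^2$, the vector $r^{ab}[X_a,X_b]$ is at every point a combination of the vectors $r^cX_c$, $c\in I_1\cup I_2$, with uniformly bounded coefficients. Then (V) holds.*

*Proof.* In a tangent system, every $[Y_a,Y_b]$ is pointwise a bounded combination of the $Y_c$. By Gronwall's inequality, the set of covectors annihilating all $Y_c$ is invariant under the flows of these fields. Such covectors then annihilate all commutators, so they are zero. Hence the $Y_c$ span, and the maps in Proposition 3.4(iii) are submersions at $0$. ∎

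This covers weak commutation, and in particular commuting fields. It also covers the following cases.

- If type $1$ has all degrees equal to $1$, then $r^{ab}\le r_1$. This gives part 1 of the Corollary.
- If all degrees are at most $2$, then $r^{ab}\le r_1^2+r_2^2$. This gives part 2.
- Take a compact quotient of a homogeneous group, with a basis $Z_l$ of increasing automorphic degrees $d_l$. The compatible dilations of [NRSW2] have degrees $a_ld_l$ and $b_ld_l$, with $a_l,b_l$ non-increasing. If $d_k=d_l+d_m$, then $r_1^{a_ld_l}r_2^{b_md_m}\le r_1^{a_kd_k}+r_2^{b_kd_k}$.

**A non-commuting pair satisfying (V).** On $\mathbb T^3$, let type $1$ consist of $\partial_x$ and $(\sin y)\partial_z$ with degree $1$, and $\partial_y,\partial_z$ with degree $3$. Obtain type $2$ by exchanging $x$ and $y$. The hypothesis of Proposition A.1 fails at the origin for $r_1=r_2$.

The joint ball has volume at most a constant times
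$$(r_1+r_2^3)(r_2+r_1^3)\big(r_1|\sin y|+r_2|\sin x|+r_1r_2+r_1^3+r_2^3\big).$$
Within each of the two successive balls, move first in $z$ and then in $(x,y)$. For a fixed fraction of the intermediate values $x_1$, we have $|\sin x_1|\gtrsim|\sin x|+r_1$. The resulting endpoints therefore fill a set of volume comparable to the displayed expression. By symmetry, (V) holds.

**Two systems of step three violating (V).** On $\mathbb T^3$, take
$$\{\partial_y,\ \partial_x,\ (\sin^2y)\partial_z\},\qquad\{\partial_y,\ (\sin^2y)\partial_x,\ (\sin^2y)\partial_z,\ (\sin x)\partial_z\}.$$
At the origin, with $r_1=r_2=t$, the set $B_1(B_2(0,t),t)$ lies in $\{|x|,|y|\lesssim t,\ |z|\lesssim t^3\}$. Its volume is $O(t^5)$, whereas the joint ball has volume comparable to $t^4$.

**Two automorphic dilations violating (V).** On a compact Heisenberg manifold, give $X,Y,Z=[X,Y]$ the degrees $(1,2,3)$ and $(2,1,3)$. At equal scales $t$, the product of the two balls consists of elements $e^{xX}e^{yY}e^{zZ}$ with $|x|,|y|\lesssim t$ and $|z|\lesssim t^3$. The joint ball again has volume comparable to $t^4$. This completes the proof of the Corollary.
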